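\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of Joint Lipschitz Continuity and Semiconcavity
for Integro-Partial Differential Equations of
Hamilton-Jacobi-Bellman Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jing proved that the value function of a controlled forward-backward
system with jumps is Lipschitz and semiconcave, jointly in time and
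space, away from the terminal time. We give a short proof under the
same hypotheses. A rescaling of time and of the cost turns the initial
time into an ordinary state variable. Semiconcavity then follows from
Bernstein's device of adding to the second difference of the cost a
multiple of its squared first difference. All stochastic estimates
come from It\^o's formula and Gronwall's lemma.
\end{abstract}

\section{Introduction}

This paper concerns the possibly degenerate Hamilton-Jacobi-Bellman
equation
\begin{equation}\label{ipde}
\begin{aligned}
&\partial_tV+\inf_{u\in U}\Big\{\mathcal A^uV+
f\big(t,x,V,D_xV\sigma,V(t,x+\beta(\cdot))-V(t,x),u\big)\Big\}=0,\\
&V(T,\cdot)=\Phi,
\end{aligned}
\end{equation}
on $[0,T]\times\R^d$, where
\[
\mathcal A^u\varphi=\tfrac12{\rm tr}(\sigma\sigma^TD^2\varphi)
+b\cdot D\varphi+\int_E\big[\varphi(x+\beta(e))-\varphi(x)
-\beta(e)\cdot D\varphi\big]\Pi(\d e).
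\]
The coefficients $b,\sigma,\beta$ are evaluated at $(t,x,u)$, and $\Pi$
is a finite measure on $E=\R^n\setminus\{0\}$. Our aim is a simple
proof of the two main results of Jing \cite[Theorems 2.2 and 3.1]{J}:
for every $\delta>0$, the solution $V$ is Lipschitz and semiconcave on
$[0,T-\delta]\times\R^d$.

Semiconcavity in $x$ alone is classical for equations without jumps;
see Ishii and Lions \cite{IL}. For such equations, joint regularity was
obtained by Buckdahn, Cannarsa and Quincampoix \cite{BCQ} through a
linear time change. Buckdahn, Huang and Li \cite{BHL} carried this idea
over to backward stochastic differential equations (BSDEs). Jing
included jumps by means of Kulik's transformation, a change of
probability which restores the intensity of a time-changed Poisson
measure. Later semiconcavity results for nonlocal problems include
those of Feleqi \cite{F} for ordinary cost functionals, Mou \cite{M}
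for stationary equations, Luo, Li and Wei \cite{LLW} for an infinite
horizon, and Liu and Wei \cite{LW} for reflected BSDEs.

As in \cite{J}, the theorems are stated for the value function that
represents the viscosity solution of \eqref{ipde} (see \cite{BBP,LP};
the equation itself will not be used). Take a $d$-dimensional Brownian
motion $B$ on $[t,T]$ with $B_t=0$, and an independent Poisson measure
$\mu$ on $[t,T]\times E$ of intensity $\d r\,\Pi(\d e)$. Put
$\tilde\mu=\mu-\d r\,\Pi(\d e)$. A control is a $U$-valued process
which is predictable for the completed filtration of $(B,\mu)$. Given a
control $u'$, solve
\begin{equation}\label{fb}
\begin{aligned}
\d X'_r&=b(r,X'_r,u'_r)\d r+\sigma(r,X'_r,u'_r)\d B_r
+\int_E\beta(r,X'_{r-},u'_r,e)\tilde\mu(\d r,\d e),\\
\d Y'_r&=-f(r,X'_r,Y'_r,Z'_r,K'_r,u'_r)\d r+Z'_r\d B_r
+\int_EK'_r(e)\tilde\mu(\d r,\d e),
\end{aligned}
\end{equation}
with $X'_t=x$ and $Y'_T=\Phi(X'_T)$. Then $Y'_t$ is deterministic, and
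$V(t,x)=\inf_{u'}Y'_t$.

The difficulty is that $f$ is only semiconcave. The second difference
$\Delta_2Y$ of three solutions is therefore driven by the squared first
differences $|\Delta Z|^2$ and $|\Delta K|^2$, and the time change adds
a term $|\Delta t|^2|Z|^2$. In \cite{J}, following \cite{BHL}, these
terms are controlled through conditional $L^p$-estimates for BSDEs, a
comparison theorem, and an auxiliary BSDE driven by an increasing
process.

We keep the time change of \cite{BCQ} and the change of probability of
\cite{J}, but we remove those terms instead of estimating them.
\begin{itemize}
\item We move every problem to $[0,1]$ and divide the cost by
$\sqrt{T-t}$. This leaves $Z$ unscaled, so $|\Delta t|^2|Z|^2$ never
appears. The scale factor falls on $Y$ and $K$, which are bounded.
\item We add a large multiple of $|\Delta Y|^2$ to $\Delta_2Y$. Its
It\^o correction absorbs $|\Delta Z|^2$ and $|\Delta K|^2$ pointwise.
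\end{itemize}
None of the three tools above is then needed. The second step adapts
Bernstein's classical method for elliptic equations; see \cite{AC,CDV}
for its use in one-sided second derivative bounds. We conclude by
applying It\^o's formula to a squared positive part, a familiar device
(see, for example, \cite{EK}).

Section 2 contains the rescaling and the Lipschitz estimate, and
Section 3 the semiconcavity. Two elementary lemmata are proved in the
Appendix.

\section{Lipschitz Continuity}

Let $U$ be a compact metric space. We write $\|\cdot\|_m$ for the norm
of $L^m(\Pi)$, and $\la k\ra=\int_Ek\,\d\Pi$. The functions
\begin{gather*}
(b,\sigma):[0,T]\times\R^d\times U\to\R^d\times\R^{d\times d},\qquad
\beta:[0,T]\times\R^d\times U\times E\to\R^d,\\
f:[0,T]\times\R^d\times\R\times\R^d\times L^2(\Pi)\times U\to\R,\qquad
\Phi:\R^d\to\R
\end{gather*}
are bounded and continuous. We assume, uniformly in $u$:

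\medskip
\noindent\textbf{(H1)} $b$, $\sigma$ and the $L^4(\Pi)$-valued map
$\beta(t,x,u,\cdot)$ are Lipschitz in $(t,x)$.

\smallskip
\noindent\textbf{(H2)} $f$ is Lipschitz in $(t,x,y,z,k)$, and $\Phi$ is
Lipschitz.
\medskip

We use the two standard facts on which the definition of $V$ rests.
First, \eqref{fb} has a unique solution with $X',Y'$ adapted and
c\`adl\`ag, $Z',K'$ predictable, and
\[
\E\Big[\sup_r(|X'_r|^2+|Y'_r|^2)
+\int_t^T(|Z'_r|^2+\|K'_r\|_2^2)\d r\Big]<\infty;
\]
see \cite{BBP,TL}. Second, $V$ does not depend on the probability space
carrying $(B,\mu)$, since the controls and the Picard iterates of
\eqref{fb} are functionals of $(B,\mu)$.

Fix $\delta\in(0,T)$ and put $\cO=[0,T-\delta]\times\R^d$. Constants
may depend on $\delta$, $T$, $d$, $\Pi(E)$, the bounds of the
coefficients and the constants in the hypotheses. They never depend on
the control, the initial points or the weight $\lambda$ of Section 3.

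\begin{theorem}\label{thm:lip}
Under {\rm(H1)} and {\rm(H2)} there is a constant $C_\delta$ such that
\[
|V(t_0,x_0)-V(t_1,x_1)|\le C_\delta(|t_0-t_1|+|x_0-x_1|),\qquad
(t_0,x_0),(t_1,x_1)\in\cO.
\]
\end{theorem}

\begin{remark}
As observed in \cite{BCQ}, one cannot take $\delta=0$. For $d=1$,
$\sigma=1$, $b=\beta=f=0$ and $\Phi(x)=-\arctan|x|$, we have
$V(t,0)\sim-\sqrt{2(T-t)/\pi}$ as $t\uparrow T$. Such a function is
neither Lipschitz nor semiconcave on $[0,T]$.
\end{remark}

We now describe the rescaling. On a space $(\Omega,\mathcal F,\PP)$,
fix a $d$-dimensional Brownian motion $W$ on $[0,1]$ and an independent
Poisson measure $\nu$ on $[0,1]\times E$ of intensity
$\d s\,\Pi(\d e)$. Let $\cU$ be the set of controls for $(W,\nu)$.
For $\xi=(t,x)\in\cO$ and $s\in[0,1]$, put
\[
a=a(t)=\sqrt{T-t},\qquad \tau=\tau(s)=t+(T-t)s,
\]
and define
\begin{gather*}
\hat b(s,\xi,u)=\big(0,\,a^2(b-\la\beta\ra)(\tau,x,u)\big),\qquad
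\hat\sigma(s,\xi,u)=\big(0,\,a\sigma(\tau,x,u)\big),\\
\hat\beta(s,\xi,u,e)=\big(0,\,\beta(\tau,x,u,e)\big),\qquad
\Psi(\xi)=\Phi(x)/a,\\
g(s,\xi,y,z,k,u)=af(\tau,x,ay,z,ak,u)+a^2\la k\ra .
\end{gather*}
The zero components make $t$ a state variable that does not move.

Let $M_0=\sup|\Phi|+T\sup|f|$ and $M=2M_0/\sqrt\delta$. We consider $g$
only on the convex set
\[
\cD=\{\theta=(\xi,y,z,k):\ \xi\in\cO,\ |y|\le M,\ z\in\R^d,\
\|k\|_\infty\le M\},
\]
with the norm $|\theta|^2=|\xi|^2+y^2+|z|^2+\|k\|_2^2$. All powers of
$a$ are smooth on $[0,T-\delta]$, and above they multiply only bounded
quantities. Hence $\hat b,\hat\sigma,\hat\beta,\Psi$ and $g$ are
bounded and Lipschitz on $\cO$ or $\cD$, uniformly in $(s,u)$. For
$\hat\beta$, the Lipschitz property is meant in $L^4(\Pi)$.

\begin{lemma}\label{lem:scale}
For every $\xi\in\cO$ and $u\in\cU$ there is a $\cD$-valued process
$\Theta=\Theta^{\xi,u}=(X,Y,Z,K)$ with $\E\int_0^1|Z_s|^2\d s<\infty$,
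$X_0=\xi$, $Y_1=\Psi(X_1)$ and
\begin{equation}\label{sys}
\begin{aligned}
\d X_s&=\hat b(s,X_s,u_s)\d s+\hat\sigma(s,X_s,u_s)\d W_s
+\int_E\hat\beta(s,X_{s-},u_s,e)\nu(\d s,\d e),\\
\d Y_s&=-g(s,\Theta_s,u_s)\d s+Z_s\d W_s+\int_EK_s(e)\nu(\d s,\d e).
\end{aligned}
\end{equation}
Moreover, $V=av$ on $\cO$, where $v(\xi)=\inf_{u\in\cU}Y_0^{\xi,u}$.
\end{lemma}

\begin{proof}
Fix $\xi=(t,x)$. Let $N=\nu([0,1]\times E)$ and
$\d\QQ=a^{2N}\exp\{(1-a^2)\Pi(E)\}\d\PP$. Under $\QQ$ the variable $N$
is Poisson with mean $a^2\Pi(E)$, and the conditional law of $(W,\nu)$
given $N$ is unchanged. So $\nu$ is a Poisson measure of intensity
$a^2\d s\,\Pi(\d e)$, and $W$ is an independent Brownian motion.

We may therefore compute $V(t,x)$ under $\QQ$, taking
$B_{\tau(s)}=aW_s$ and letting $\mu$ be the image of $\nu$ under
$(s,e)\mapsto(\tau(s),e)$. Since $\QQ$ and $\PP$ are equivalent, the
controls for $(B,\mu)$ are exactly the processes $u'=u\circ\tau^{-1}$
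with $u\in\cU$.

Consider the corresponding solution of \eqref{fb}. Taking conditional
expectations gives $|Y'|\le M_0$. At an atom $(r,e)$ of $\mu$ the jump
of $Y'$ is $K'_r(e)$, so the predictable set $\{|K'|>2M_0\}$ a.s.\
contains no atom. It is thus $\d\QQ\,\d r\,\d\Pi$-null, and we set
$K'=0$ on it. Now put
\[
X_s=(t,X'_{\tau(s)}),\quad Y_s=Y'_{\tau(s)}/a,\quad
Z_s=Z'_{\tau(s)},\quad K_s=K'_{\tau(s)}/a .
\]
This process takes values in $\cD$, and $Y'_t=aY_0$. The substitution
$r=\tau(s)$ replaces $\d r$, $\d B$ and $\tilde\mu$ by $a^2\d s$,
$a\,\d W$ and $\nu-a^2\d s\,\Pi(\d e)$, and so turns \eqref{fb} into
\eqref{sys}. These equations also hold under $\PP$: integrals against
$\nu$ are finite sums, and integrals against $W$ are the same under
both measures.

Finally, $Y$, $K$ and $g$ are bounded, so \eqref{sys} gives
$\sup_s|\int_0^sZ\,\d W|\le C(1+N)\in L^2(\PP)$. By localization and
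It\^o's isometry, $\E\int_0^1|Z_s|^2\d s<\infty$.
\end{proof}

From now on we work only under $\PP$. Inequalities between integrands
are meant $\d s\,\d\PP$-a.e., so left limits can be ignored in them.
The next lemma covers both of the forward estimates that we need.

\begin{lemma}\label{lem:fwd}
Let $m\in\{2,4\}$ and $\d D=F\d s+G\d W+\int_EH\,\nu(\d s,\d e)$, where
$F,G,H$ are bounded and $D_0$ is deterministic. If
$|F|+|G|+\|H\|_m\le C(|D|+S)$ for a process $S\ge0$, then
\[
\sup_{s\le1}\E|D_s|^m\le C'\Big(|D_0|^m+\E\int_0^1S_s^m\d s\Big).
\]
\end{lemma}

\begin{proof}
All moments of $D$ are bounded on $[0,1]$, and It\^o's formula gives
\[
\E|D_s|^m\le|D_0|^m+\E\int_0^s\big(m|D|^{m-1}|F|+m^2|D|^{m-2}|G|^2
+\|D+H\|_m^m\big)\d r .
\]
The integrand is at most a constant times $|D|^m+S^m$. Apply Gronwall's
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Fix $u\in\cU$ and $\xi^0,\xi^1\in\cO$. Put $\Theta^i=\Theta^{\xi^i,u}$
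and $g^i_s=g(s,\Theta^i_s,u_s)$, and write $\Delta w=w^0-w^1$ for any
pair $w^0,w^1$. Lemma \ref{lem:fwd} with $m=4$ and $S=0$ yields
\begin{equation}\label{X4}
\sup_{s\le1}\E|\Delta X_s|^4\le C|\Delta\xi|^4 .
\end{equation}
By It\^o's formula,
\begin{equation}\label{ito}
\begin{aligned}
\d|\Delta Y|^2={}&\big(|\Delta Z|^2-2\Delta Y\Delta g\big)\d s
+2\Delta Y\Delta Z\,\d W\\
&+\int_E\big(2\Delta Y_{s-}\Delta K+|\Delta K|^2\big)\nu(\d s,\d e).
\end{aligned}
\end{equation}
Since $g$ is Lipschitz on $\cD$, we have
$2\Delta Y(\Delta g-\la\Delta K\ra)\le C|\Delta Y|^2+|\Delta\Theta|^2$.
Integrate \eqref{ito} over $(s,1]$ and take expectations. The terms
$|\Delta Z|^2$ and $\|\Delta K\|_2^2$ cancel, which leaves
\[
\E|\Delta Y_s|^2\le C\E|\Delta X_1|^2
+C\int_s^1\E\big[|\Delta X_r|^2+|\Delta Y_r|^2\big]\d r .
\]
By \eqref{X4} and Gronwall's lemma, $|\Delta Y_0|\le C|\Delta\xi|$,
uniformly in $u$. Hence $v$ is bounded and Lipschitz on $\cO$, and so
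is $V=av$.
\end{proof}

\section{Semiconcavity}

A function $\varphi$ on a convex subset of a Hilbert space is
semiconcave if, for some $C$, all $w^0,w^1$ and all $\lambda\in[0,1]$,
\[
\lambda\varphi(w^0)+(1-\lambda)\varphi(w^1)
-\varphi(\lambda w^0+(1-\lambda)w^1)\le C\lambda(1-\lambda)|w^0-w^1|^2 .
\]
We add the remaining hypotheses of \cite{J}, again uniformly in $u$.

\medskip
\noindent\textbf{(H3)} $f$ is semiconcave in $(t,x,y,z,k)$, and $\Phi$
is semiconcave.

\smallskip
\noindent\textbf{(H4)} $b,\sigma,\beta$ are continuously differentiable
in $(t,x)$, with gradients that are Lipschitz in $(t,x)$. For $\beta$
we need this Lipschitz bound only in $L^2(\Pi)$, rather than uniformly
in $e$.

\smallskip
\noindent\textbf{(H5)} There are constants $-1<C_1<0<C_2$ such that,
for all values of the arguments,
\[
f(t,x,y,z,k,u)-f(t,x,y,z,k',u)\le\la\gamma\,(k-k')\ra ,
\]
where the measurable function $\gamma$ may depend on the arguments and
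satisfies $C_1(1\wedge|e|)\le\gamma(e)\le C_2(1\wedge|e|)$.

\begin{theorem}\label{thm:semi}
Under {\rm(H1)--(H5)} there is a constant $C_\delta$ such that, for all
$\xi^i=(t_i,x_i)\in\cO$, $i=0,1$, and all $\lambda\in[0,1]$,
\[
\lambda V(\xi^0)+(1-\lambda)V(\xi^1)-V(\lambda\xi^0+(1-\lambda)\xi^1)
\le C_\delta\lambda(1-\lambda)\big(|t_0-t_1|^2+|x_0-x_1|^2\big).
\]
\end{theorem}

\begin{remark}
The case of a general L\'evy measure is left open in \cite{J}. The
following example, which is not used below, shows that both theorems
can then fail. Take $d=n=1$, $b=\sigma=f=0$, and $\beta=e$ for
$|e|\le1$. With $\omega_j=2^{3^j}$, $j\ge1$, let $\Pi$ give mass
$2^j\omega_j$ to the point $2\pi/\omega_j$, so that
$\int e^2\,\Pi(\d e)<\infty$. Splitting the sum at $j=l$, we find for
the characteristic exponent at $\omega_l$
\[
\chi_l:=\int_E\big(\exp(i\omega_le)-1-i\omega_le\big)\Pi(\d e)
=-2\pi i(2^{l+1}-2)\omega_l+O(1).
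\]
For $p\in\{1,2\}$ let
$\Phi(x)=\sum_ll^{-2}\omega_l^{-p}\cos(\omega_lx)\in C_b^p$. The
Fourier coefficient of $V(t,\cdot)$ at $\omega_l$ is
$\frac12l^{-2}\omega_l^{-p}\exp\{(T-t)\chi_l\}$. Its $p$-th time
derivative has modulus of order $2^{pl}l^{-2}\to\infty$. For $p=1$ this
rules out Lipschitz continuity. For $p=2$ it rules out semiconcavity,
which would bound these derivatives: integrate $V(t,\cdot)$, which has
mean zero, over a period against the nonnegative weights
$1+\cos(\omega_lx+\alpha)$, $\alpha\in\R$.
\end{remark}

Fix $\lambda\in[0,1]$ and put $\Lambda=\lambda(1-\lambda)$. For any
triple $w^0,w^1,w^*$ we write
\[
\Delta w=w^0-w^1,\qquad \bar w=\lambda w^0+(1-\lambda)w^1,\qquad
\Delta_2w=\bar w-w^* .
\]
For a function, these symbols refer to its values at the three points
under consideration. Expanding gives the product rule
\begin{equation}\label{prod}
\Delta_2(\alpha w)=\bar\alpha\,\Delta_2w+(\Delta_2\alpha)\,w^*
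+\Lambda\,\Delta\alpha\,\Delta w .
\end{equation}
In particular, multiplication by a power of $a(t)$ preserves the class
of bounded, Lipschitz, semiconcave functions.

The next two lemmata are proved in the Appendix. The first says that
the hypotheses survive the rescaling.

\begin{lemma}\label{lem:coef}
There are constants $0<c\le1\le L$ such that, for all $s,u$ and any
three points $\theta^0,\theta^1,\theta^*\in\cD$,
\begin{gather}
|\Delta_2\hat b|+|\Delta_2\hat\sigma|+\|\Delta_2\hat\beta\|_2
+(\Delta_2\Psi)^+\le L\big(|\Delta_2\xi|+\Lambda|\Delta\xi|^2\big),
\label{c1}\\
\Delta_2g\le L\big(|\Delta_2\xi|+|\Delta_2y|+|\Delta_2z|
+\Lambda|\Delta\theta|^2\big)+\la h(\Delta_2k)\ra,\label{c2}
\end{gather}
where $h(q)=\max(cq,Lq)$.
\end{lemma}

The second plays the role of the maximum principle.

\begin{lemma}\label{lem:max}
Let $\d P=-\psi\,\d s+\zeta\,\d W+\int_E\kappa\,\nu(\d s,\d e)$, where
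$P$ and $\kappa$ are bounded and $\E\int_0^1(|\psi|+|\zeta|^2)\d s<\infty$.
If $\psi\le L(|P|+|\zeta|+\la\kappa^+\ra)+R$ for a process $R$, then
\[
(P_0^+)^2\le C\,\E\Big[(P_1^+)^2+\int_0^1R_s^2\,\d s\Big].
\]
\end{lemma}

Now fix $u\in\cU$ and $\xi^0,\xi^1\in\cO$. Let $\xi^*=\bar\xi$ and
$\Theta^i=\Theta^{\xi^i,u}$ for $i=0,1,*$. The following computation is
the main step.

\begin{lemma}\label{lem:key}
There is a constant $A>0$ such that, with $\rho_s=(2L/c)\exp(As)$, the
processes
\[
P=\Delta_2Y+\Lambda\rho|\Delta Y|^2,\qquad
R=L|\Delta_2X|+\Lambda\rho|\Delta X|^2
\]
satisfy the hypotheses of Lemma \ref{lem:max}.
\end{lemma}

\begin{proof}
By \eqref{sys} and \eqref{ito}, $P$ has the required form, with
\begin{align*}
\psi&=\Delta_2g
+\Lambda\rho\big(2\Delta Y\Delta g-|\Delta Z|^2-A|\Delta Y|^2\big),\\
\zeta&=\Delta_2Z+2\Lambda\rho\,\Delta Y\Delta Z,\\
\kappa&=\Delta_2K+\Lambda\rho\big(2\Delta Y_{s-}\Delta K+|\Delta K|^2\big).
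\end{align*}
The boundedness and integrability conditions follow from Lemma
\ref{lem:scale}. The function $h$ is subadditive, satisfies
$h(q)\le Lq^+$, and equals $cq$ for $q\le0$. Therefore
\begin{gather*}
|\Delta_2Y|\le|P|+\Lambda\rho|\Delta Y|^2,\qquad
|\Delta_2Z|\le|\zeta|+2\Lambda\rho|\Delta Y||\Delta Z|,\\
h(\Delta_2K)\le L\kappa^+
+\Lambda\rho\big(2L|\Delta Y||\Delta K|-c|\Delta K|^2\big).
\end{gather*}
Insert these bounds in \eqref{c2}, and use $L\le c\rho/2$, $c\le1$ and
$|\Delta g|\le C|\Delta\Theta|$. We obtain
\[
\psi\le L\big(|P|+|\zeta|+\la\kappa^+\ra\big)+L|\Delta_2X|+\Lambda\rho I,
\]
where, for a constant $C_0$ that does not depend on $A$,
\[
I=\frac c2|\Delta\Theta|^2+C_0|\Delta Y||\Delta\Theta|
-A|\Delta Y|^2-c|\Delta Z|^2-c\|\Delta K\|_2^2 .
\]
Choose $A=c+C_0^2/(2c)$. Since
$C_0|\Delta Y||\Delta\Theta|\le\frac c2|\Delta\Theta|^2
+\frac{C_0^2}{2c}|\Delta Y|^2$, we get
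\[
I\le c\big(|\Delta\Theta|^2-|\Delta Y|^2-|\Delta Z|^2-\|\Delta K\|_2^2\big)
=c|\Delta X|^2\le|\Delta X|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
By \eqref{c1}, Lemma \ref{lem:fwd} applies with $m=2$, $D=\Delta_2X$,
$D_0=0$ and $S=\Lambda|\Delta X|^2$. Together with \eqref{X4}, it gives
\[
\sup_{s\le1}\E R_s^2\le C\Lambda^2|\Delta\xi|^4 .
\]
Also $P_1\le CR_1$, by \eqref{c1} and the Lipschitz continuity of
$\Psi$. Lemmata \ref{lem:max} and \ref{lem:key} now yield
$\Delta_2Y_0\le P_0\le C\Lambda|\Delta\xi|^2$. Consequently,
\[
\lambda v(\xi^0)+(1-\lambda)v(\xi^1)\le\lambda Y_0^0+(1-\lambda)Y_0^1
\le Y_0^{\bar\xi,u}+C\Lambda|\Delta\xi|^2 .
\]
Taking the infimum over $u\in\cU$ shows that $v$ is semiconcave on
$\cO$. It is bounded and Lipschitz by Section 2, so $V=av$ is
semiconcave by \eqref{prod}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
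Call a Hilbert-space-valued map $\varphi$ on a convex set
\emph{regular} if it is Lipschitz and
$|\Delta_2\varphi|\le C\Lambda|\Delta w|^2$ whenever $w^*=\bar w$. For
an arbitrary triple, adding and subtracting $\varphi(\bar w)$ then
gives
\begin{equation}\label{three}
|\Delta_2\varphi|\le C\big(|\Delta_2w|+\Lambda|\Delta w|^2\big).
\end{equation}
If $\varphi$ is Lipschitz and semiconcave, the same bound holds for
$(\Delta_2\varphi)^+$. Hence a Lipschitz semiconcave function of a
regular map is Lipschitz and semiconcave. By \eqref{prod}, a bounded
regular map remains regular after multiplication by a power of $a$.

By (H1), (H4) and Taylor's formula, $b$, $\sigma$ and the
$L^2(\Pi)$-valued map $\beta$ are regular in $(t,x)$. For fixed $s$,
the map $(t,x)\mapsto(\tau,x)$ is affine and $1$-Lipschitz. Thus
$\hat b,\hat\sigma,\hat\beta$ are regular, uniformly in $(s,u)$. As
$\Psi$ is Lipschitz and semiconcave, \eqref{c1} follows from
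\eqref{three}.

Since $y$ and $k$ are bounded on $\cD$, the maps
$\theta\mapsto(\tau,x,ay,z,ak)$ and $\theta\mapsto a^2\la k\ra$ are
regular there. So $g$ is Lipschitz and semiconcave on $\cD$, uniformly
in $(s,u)$. Omitting these two arguments, we have
\begin{align*}
\Delta_2g&\le C\Lambda|\Delta\theta|^2+g(\bar\theta)-g(\theta^*)\\
&\le C\big(\Lambda|\Delta\theta|^2+|\Delta_2\xi|+|\Delta_2y|
+|\Delta_2z|\big)+g(\xi^*,y^*,z^*,\bar k)-g(\theta^*).
\end{align*}
By (H5), the last difference is at most
$\la a^2(1+\gamma)\Delta_2k\ra$, where $a=a(t^*)$. Moreover,
\[
0<\delta(1+C_1)\le a^2(1+\gamma)\le T(1+C_2).
\]
This proves \eqref{c2} with $c=\min\{1,\delta(1+C_1)\}$ and $L$ large
enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
It\^o's formula holds for $C^1$ functions on $\R$ with a Lipschitz
derivative \cite[Chapter IV, Section 7]{P}. For $y\mapsto(y^+)^2$ it
gives $\E(P_s^+)^2=\E(P_1^+)^2+\E\int_s^1\Gamma_r\,\d r$, where
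\[
\Gamma=2P^+\psi-\mathbf 1_{\{P>0\}}|\zeta|^2-\|(P+\kappa)^+\|_2^2
+\Pi(E)(P^+)^2 .
\]
On $\{P\le0\}$ we have $\Gamma\le0$. On $\{P>0\}$ we have
$(P+\kappa)^+\ge\kappa^+$, and so
\begin{align*}
\Gamma&\le(2L+\Pi(E))P^2+2PR+\big(2LP|\zeta|-|\zeta|^2\big)
+\big\la2LP\kappa^+-(\kappa^+)^2\big\ra\\
&\le CP^2+R^2 .
\end{align*}
Thus $\Gamma\le C(P^+)^2+R^2$ in both cases, and Gronwall's lemma
finishes the proof.
\end{proof}

\end{document}
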